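\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Vc}{\mathcal V}
\newcommand{\bi}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ead}{e^{\mathrm{ad}}}
\newcommand{\eno}{e^{\mathrm{non}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tT}{\widetilde T}
\newcommand{\oY}{\overline Y}
\newcommand{\hX}{\widehat X}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Approximation of SDEs from adaptive linear information]{Sharp error bounds for strong approximation of SDEs with an irregular drift coefficient from adaptive linear information}
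\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider strong approximation at the final time of scalar SDEs with additive noise and bounded drift. For an $\alpha$-H\"older continuous Weierstrass drift with $\alpha\in(0,1)$, Ellinger, M\"uller-Gronbach and Yaroslavtseva proved the lower bound $cn^{-(1+\alpha)/2}$ for methods that use $n$ values and $n$ integrals of the Brownian motion at fixed times. We prove this bound for all methods that use, on average, $n$ adaptively chosen, arbitrary continuous linear functionals of the Brownian motion. The bound holds in probability, it is sharp, and it extends to the whole range $\alpha\in(0,2]$, beyond which the rate saturates.

The result follows from two-sided bounds for individual drift coefficients. In particular, we determine the exact order of the minimal $L^2$-error of non-adaptive methods for every bounded measurable drift that is periodic or compactly supported. For drift coefficients of Sobolev regularity $\alpha\in(0,1)$ with any integrability exponent $p\in[1,\infty)$, and for merely bounded drift coefficients, we characterize exactly the sequences that occur as lower bounds for adaptive methods. This closes the logarithmic gap in the known results.
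\end{abstract}

\maketitle

\section{Introduction and main results}

Let $W=(W_t)_{t\in[0,1]}$ be a one-dimensional Brownian motion, let $x_0\in\R$ and let $\mu\colon\R\to\R$ be bounded and measurable. By \cite{V80}, the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=\mu(X_t)\,dt+dW_t,\quad t\in[0,1],\qquad X_0=x_0,
\end{equation}
has a unique strong solution. We ask how accurately $X_1$ can be approximated from finitely many observations of $W$.

Up to an arbitrarily small loss, the equidistant Euler scheme has $L^p$-error rate $1/2$ for bounded $\mu$, see \cite{DG20,DGL23}. It has rate $(1+\alpha)/2$ if $\mu$ is also $\alpha$-H\"older continuous \cite{BDG21}, or has Sobolev regularity $\alpha\in(0,1)$ with integrability exponent $p\ge2$ \cite{DGL23}. Ellinger, M\"uller-Gronbach and Yaroslavtseva \cite{EMGY25} showed that this rate is optimal in the following sense. For $\alpha\in(0,1)$ and the Weierstrass function
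\[
\mu=\mu_\alpha,\qquad \mu_\alpha(x)=\sum_{j=1}^\infty 2^{-\alpha j}\sin(2^jx),
\]
there is $c>0$ such that for all $n$, all $t_1,\dots,t_n\in[0,1]$ and all measurable $f$,
\begin{equation}\label{old}
\EE\Bigl[\Bigl|X_1-f\Bigl(W_{t_1},\dots,W_{t_n},\int_0^{t_1}W_s\,ds,\dots,\int_0^{t_n}W_s\,ds\Bigr)\Bigr|\Bigr]\ge \frac{c}{n^{(1+\alpha)/2}}.
\end{equation}

The bound \eqref{old} covers neither step size control nor other functionals of $W$, such as Karhunen--Lo\`eve or wavelet coefficients. Both can matter. For piecewise smooth drift with a jump, the best rate for fixed evaluation points is $3/4$, see \cite{MGY23,E24,E25}, while an adaptive method has rate $1$, see \cite{Y22}. For smooth drift, integrals of $W$ raise the rate from $1$ to $3/2$. Lower bounds for adaptive methods at the final time are known for locally smooth coefficients \cite{MG04,HHMG19} and for particular systems \cite{Y17}, in each case for evaluations of $W$. For general linear functionals, the closest result known to us is the bound of Dickinson \cite{D07} for the L\'evy area.

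We remove both restrictions. Let $\Lambda_1$ be the set of point evaluations on $C([0,1])$ and let $\Lambda_2$ be the set of all continuous linear functionals on $C([0,1])$. A \emph{$\Lambda_r$-method} successively observes $y_k=\lambda_k(W)$, where $\lambda_k\in\Lambda_r$ may depend on $y_1,\dots,y_{k-1}$. After each observation it decides from the data whether to stop. It stops after $\nu<\infty$ observations and returns a function $\hX$ of $y_1,\dots,y_\nu$. All maps involved are Borel measurable; for $\lambda_k$ this refers to $(y_1,\dots,y_{k-1},w)\mapsto\lambda_k(w)$. The \emph{cost} of the method is $\EE[\nu]$. The method is \emph{non-adaptive} if $\nu$ and all $\lambda_k$ are deterministic. For $p\in[1,\infty)$ put
\[
\ead_{r,p}(n)=\inf\bigl\{\EE[|X_1-\hX|^p]^{1/p}\ \big|\ \hX\text{ is a $\Lambda_r$-method of cost at most }n\bigr\},
\]
and let $\eno_{r,p}(n)$ be the same infimum over non-adaptive methods.

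Put $\Delta_uf=f(\cdot+u)-f$. Let $\mathcal C^\alpha$ consist of the bounded continuous $f\colon\R\to\R$ such that $f$ is $\alpha$-H\"older continuous if $\alpha\in(0,1)$, $\|\Delta_u^2f\|_\infty=O(|u|)$ if $\alpha=1$, and $f'$ is $(\alpha-1)$-H\"older continuous if $\alpha\in(1,2]$. Then $\mu_\alpha\in\mathcal C^\alpha$ for $\alpha\in(0,2)$, cf.\ \cite[Theorem II.4.9]{Z02}.

\begin{theorem}\label{thm1}
Let $\alpha\in(0,2]$.
\begin{itemize}
\item[(i)] Let $\mu=\mu_\alpha$ if $\alpha<2$, and let $\mu$ be any non-constant function in $\mathcal C^2$ if $\alpha=2$. There is $c>0$ such that for all $n\in\N$, every $\Lambda_2$-method of cost at most $n$ satisfies
\[
\PP\Bigl(|X_1-\hX|\ge \frac{c}{n^{(1+\alpha)/2}}\Bigr)\ge c.
\]
\item[(ii)] For all $\mu\in\mathcal C^\alpha$ and $p\in[1,\infty)$ we have $\eno_{2,p}(n)=O(n^{-(1+\alpha)/2})$. If $\alpha<1$, the same holds for $\eno_{1,p}(n)$.
\end{itemize}
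\end{theorem}

Part (i) contains \eqref{old}. It also shows that the rate $3/2$ of the Wagner--Platen scheme cannot be exceeded by any $\Lambda_2$-method for any non-constant $\mu\in\mathcal C^2$, however smooth. For $\alpha<1$ and drift with a bounded primitive, part (ii) is in \cite[Proposition 1]{EMGY25}.

Theorem \ref{thm1} is a special case of a result on individual drift coefficients. Put $T(x)=\int_0^x\mu(z)\,dz$ and $\|f\|_{p,*}=(\int_\R|f(x)|^pe^{-|x|}dx)^{1/p}$. For $r\in\{1,2\}$, $\delta\in(0,1]$ and a compact interval $A$ define
\[
\omega_{r,p}(\delta)=\sup_{|u|\le\delta}\|\Delta_u^{r+1}T\|_{p,*},\qquad
\omega_r(\delta;A)=\sup_{|u|\le\delta}\|\Delta_u^{r+1}T\|_{L^2(A)}.
\]
We use the following condition with $p=2$ and $p=4$.
\begin{itemize}
\item[(A$_{r,p}$)] There are a compact interval $A$ and $c_A>0$ such that $\omega_{r,p}(\delta)\le c_A\,\omega_r(\delta;A)$ for all $\delta\in(0,1]$.
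\end{itemize}
Condition (A$_{r,2}$) only prevents the irregularity of $\mu$ from escaping to infinity. It holds automatically if $\mu$ is periodic or has compact support, since $\Delta_u^{r+1}T$ then has the same property. The stronger condition (A$_{r,4}$) also prevents the irregularity from concentrating on small sets.

\begin{theorem}\label{thm2}
Let $\mu$ be bounded, measurable and not almost everywhere constant. Let $r\in\{1,2\}$ and $p\in[2,\infty)$. There are $c,C>0$ such that the following hold for all $n\in\N$.
\begin{itemize}
\item[(i)] $\eno_{r,p}(n)\le C\,\omega_{r,p}(n^{-1/2})$.
\item[(ii)] Under \textup{(A$_{r,2}$)}, $\eno_{r,2}(n)\ge c\,\omega_{r,2}(n^{-1/2})$.
\item[(iii)] Under \textup{(A$_{r,4}$)}, every $\Lambda_r$-method of cost at most $n$ satisfies
\[
\PP\bigl(|X_1-\hX|\ge c\,\omega_{r,2}(n^{-1/2})\bigr)\ge c.
\]
\end{itemize}
\end{theorem}

For example, for \emph{every} bounded measurable $2\pi$-periodic $\mu$ with Fourier coefficients $\widehat\mu_k$, parts (i) and (ii) and Parseval's identity give
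\[
\eno_{r,2}(n)^2\asymp\sum_{k\ne0}\frac{|\widehat\mu_k|^2}{k^2}\min\Bigl(1,\frac{k^2}{n}\Bigr)^{r+1}.
\]
For $\mu=1_{[0,1]}$ we have $\omega_{r,2}(\delta)\asymp\delta^{3/2}$. So the barrier $3/4$ from \cite{MGY23,E24} persists, in $L^2$, for all non-adaptive linear information. By \cite{Y22}, the same example shows that (A$_{r,2}$) does not suffice in (iii).

We turn to Sobolev regularity. For $\alpha\in(0,1)$ and $p\in[1,\infty)$ let $\mathcal M^{\alpha,p}$ be the set of bounded measurable $\mu$ with
\[
\int_\R\int_\R\frac{|\mu(x)-\mu(y)|^p}{|x-y|^{1+\alpha p}}\,dx\,dy<\infty,
\]
and let $\mathcal M^{0,2}$ be the set of all bounded measurable $\mu$. Extending \cite{EMGY24}, it is shown in \cite[Theorem 3]{EMGY25} that for $\alpha\in(0,1)$ and any $\gamma>2/\min(p,2)^2$, some $\mu\in\mathcal M^{\alpha,p}$ obeys the lower bound
\begin{equation}\label{log}
\frac{c}{(\ln(n+1))^{\gamma}\,n^{(1+\alpha)/2}}
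\end{equation}
for the methods in \eqref{old}. For $\mathcal M^{0,2}$, the bound obtained there is $cn^{-1/2-\eps}$. The next theorem gives the exact answer.

\begin{theorem}\label{thm3}
Let $(\alpha,p)\in(0,1)\times[1,\infty)$ or $(\alpha,p)=(0,2)$. Consider the condition
\begin{equation}\label{sum}
\sum_{n=1}^\infty\frac1n\bigl(n^{(1+\alpha)/2}\eps_n\bigr)^p<\infty.
\end{equation}
\begin{itemize}
\item[(i)] For every non-increasing positive sequence $(\eps_n)$ with \eqref{sum} there are $\mu\in\mathcal M^{\alpha,p}$ and $c>0$ such that $\ead_{2,1}(n)\ge c\,\eps_n$ for all $n\in\N$. If $\alpha>0$, then $\mu$ can be chosen in $\mathcal C^\alpha\cap\bigcap_{q\ge p}\mathcal M^{\alpha,q}$ and with compact support.
\item[(ii)] For every $\mu\in\mathcal M^{\alpha,p}$, the sequence $\eps_n=\ead_{1,2}(n)$ satisfies \eqref{sum}. If $p\ge2$, so does $\eps_n=\eno_{1,p}(n)$.
\end{itemize}
\end{theorem}

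Thus \eqref{log} is a lower bound for all $\Lambda_2$-methods, for some $\mu\in\mathcal M^{\alpha,p}$, if and only if $\gamma>1/p$. For $p<2$, adaptivity cannot in general be dispensed with in (ii), because $1_{[0,1]}\in\mathcal M^{\alpha,p}$ whenever $\alpha p<1$.

Our cost counts observations of $W$ only. The methods behind the upper bounds use conditional expectations, and we make no claim about their arithmetic cost. Nonlinear observations, such as higher iterated integrals, are not covered.

The proofs of the lower bounds have three steps. First, we reveal $W$ on a fine grid near the final time. The remaining uncertainty in $X_1$ is then essentially a sum of conditionally independent local errors. Second, we show that these local errors are far from affine functions of $W$. Third, we show that few linear observations, even adaptive ones, cannot reduce the variance of such a sum by much (Proposition \ref{gauss}). This last step replaces the coupling of noise from \cite{MGY23,EMGY25}. The Weierstrass-type examples, the transformation, and the use of higher moments to pass below $L^2$ follow \cite{EMGY25}. The reduction to local errors is close to Ellinger's local coupling technique \cite[Corollary 1]{E25}. The adaptive method for Theorem \ref{thm3} equidistributes local errors, as is customary in nonlinear approximation.

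Section \ref{notation} fixes notation and Section \ref{trafo} introduces the transformation. Section \ref{prelim} carries out the three steps. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{pf12}, and Theorem \ref{thm3} in Section \ref{pf3}. The Appendix contains a local Littlewood--Paley inequality.

\section{Notation}\label{notation}

We write $\|V\|_p=\EE[|V|^p]^{1/p}$ for random variables, $(\Fc_t)$ for the completed filtration of $W$, and $W(f)=\int_0^1f\,dW$. The imaginary unit is $\bi$. The density of $N(0,s)$ is $\gamma_s$, and $K_\delta=\delta^{-1}K(\cdot/\delta)$ for kernels $K$ denoted by capital letters. We put $H_1(z)=z$ and $H_2(z)=(z^2-1)/\sqrt2$.

Unless stated otherwise, $\mu$ is not almost everywhere constant, $r\in\{1,2\}$ and $p\in[2,\infty)$ are fixed, and $\omega_p=\omega_{r,p}$. Positive constants $c,C$ may change from line to line. They depend only on $\mu,x_0,r,p,\alpha$ and, where (A$_{r,p}$) is assumed, on $A$ and $c_A$. We put
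\[
N_t=W_t\quad\text{if }r=1,\qquad N_t=\Bigl(W_t,\int_0^tW_s\,ds\Bigr)\quad\text{if }r=2.
\]
Let $X^x$ be the solution of \eqref{sde} with initial value $x$. Since $\mu$ is bounded, $X_t^x$ has a density $\mathsf p_t(x,\cdot)$ with
\begin{equation}\label{dens}
c\,t^{-1/2}e^{-C(y-x)^2/t}\le \mathsf p_t(x,y)\le C\,t^{-1/2}e^{-c(y-x)^2/t},\qquad t\in(0,1],
\end{equation}
see \cite{A68,QZ02}. We use It\^o's formula for functions with an absolutely continuous derivative \cite[Problem 3.7.3]{KS91}.

\section{The transformation}\label{trafo}

We modify the transformation of \cite[Section 3]{EMGY25} so that $T$ need not be bounded. Put
\[
g(x)=\exp\Bigl(2\int_0^1(T(x+u)-T(x))\,du\Bigr),\qquad G(x)=\int_0^xg(z)\,dz,\qquad Y=G(X),
\]
and
\[
\phi_t(y)=G\bigl(X_t^{G^{-1}(y)}\bigr),\qquad \varrho_t(y,y')=\phi_t(y)-\phi_t(y')-(y-y').
\]

\begin{lemma}\label{lemG}
The function $g$ is Lipschitz continuous with $c\le g\le C$. Put $b=g\circ G^{-1}$. For all $t\in[0,1]$ and $y,y'\in\R$,
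\begin{gather}
\|\varrho_t(y,y')\|_p\le C\sqrt t\,|y-y'|,\qquad |\EE[\varrho_t(y,y')]|\le Ct|y-y'|,\label{stab}\\
\|\phi_t(y)-y-b(y)W_t\|_2\le Ct.\label{euler}
\end{gather}
\end{lemma}

\begin{proof}
The exponent in the definition of $g$ is bounded and Lipschitz continuous, and $\mu g+g'/2=(\Delta_1T)g$ almost everywhere. By It\^o's formula, $\phi_\cdot(y)$ solves an SDE with drift $((\Delta_1T)g)\circ G^{-1}$ and diffusion coefficient $b$. Both are bounded and Lipschitz continuous. Hence $\|\phi_t(y)-\phi_t(y')\|_p\le C|y-y'|$ and $\|\phi_t(y)-y\|_2\le C\sqrt t$. Insert these bounds into the integral equation and apply the Burkholder--Davis--Gundy inequality.
\end{proof}

We regard $\phi_t(y)$ as a jointly measurable function of $y$ and $(W_s)_{s\le t}$. Define the one-step method $\Phi_t$ and its local error $\xi_t$ by
\[
\Phi_t(y,N_t)=\EE[\phi_t(y)\,|\,N_t],\qquad \xi_t(y)=\phi_t(y)-\Phi_t(y,N_t).
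\]
Conditional expectation is a contraction in $L^p$. So Lemma \ref{lemG} gives, for every measurable $f$,
\begin{equation}\label{xi}
\|\xi_t(y)-\xi_t(y')\|_p\le C\sqrt t\,|y-y'|,\qquad \|\xi_t(G(x))\|_p\le C\|X_t^x-f(N_t)\|_p.
\end{equation}

\section{Preliminary estimates}\label{prelim}

\subsection{Moduli of smoothness}
For $m\in\N$, the function $\Delta_{mu}^{r+1}T$ is a sum of $m^{r+1}$ translates of $\Delta_u^{r+1}T$, each by at most $3m|u|$. Moreover, $\omega_p(1)>0$, since otherwise the Lipschitz function $T$ would be a polynomial and hence affine. Therefore, for $0<\delta\le\delta'\le1$,
\begin{equation}\label{doub}
\omega_p(\delta')\le C(\delta'/\delta)^{r+1}\omega_p(\delta),\qquad c\delta^{3}\le\omega_p(\delta)\le C\delta.
\end{equation}
Splitting the sum at $2^{-j}=\delta^2$, we deduce
\begin{equation}\label{logsum}
\sum_{j\ge0}\omega_2(2^{-j}\delta)^2\le C\ln(2/\delta)\,\omega_2(\delta)^2.
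\end{equation}

Fix $\delta\in(0,1]$, put $k=r+1$, and define the Steklov mean (cf.\ \cite[Chapter 6]{DL93})
\[
\tT(x)=T(x)-(-1)^k\int_{[0,1]^k}\Delta^k_{\delta(v_1+\dots+v_k)/k}T(x)\,dv.
\]
Then $|\tT'|\le C$, $|\tT''|\le C/\delta$ and $\tT^{(k)}=\sum_{l=1}^k(-1)^{l+1}\binom kl(k/(l\delta))^k\Delta^k_{l\delta/k}T$. Hence $q=|T-\tT|+\delta^k|\tT^{(k)}|$ satisfies $\|q\|_{p,*}\le C\omega_p(\delta)$. Put
\[
\rho_{\delta,p}(x)=\Bigl(\int_\R q(x+\delta u)^pe^{-2|u|}\,du\Bigr)^{1/p}+(r-1)\delta^3|\tT''(x)|.
\]
If $r=2$, the mean value theorem for $\tT'$ on $[x,x+1]$ gives $\delta^3|\tT''(x)|\le C\delta^3+\int_0^1q(x+v)\,dv$. Together with Fubini's theorem and \eqref{doub}, this yields in both cases
\begin{equation}\label{rho}
\|\rho_{\delta,p}\|_{p,*}\le C\omega_p(\delta),\qquad \rho_{\delta,p}(x_0)^p\le C\delta^{-1}\omega_p(\delta)^p.
\end{equation}
Let $\pi_x$ be the Taylor polynomial of $\tT$ at $x$ of degree $r$. By Taylor's formula,
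\[
|(T-\pi_x)(x+\delta u)|\le q(x+\delta u)+|u|^r\Bigl|\int_0^uq(x+\delta v)\,dv\Bigr|,
\]
and therefore
\begin{equation}\label{taylor}
\int_\R|(T-\pi_x)(x+\delta u)|^pe^{-3|u|}\,du\le C\rho_{\delta,p}(x)^p.
\end{equation}

\subsection{A single step}

\begin{lemma}\label{occ}
Let $\pi$ be a polynomial, $R=T-\pi$, $x\in\R$, $\delta\in(0,1]$ and $t\le\delta^2$. For $V=X^x$ and for $V=x+W$,
\[
\Bigl\|\int_0^tR'(V_s)\,ds\Bigr\|_p^p\le C\delta^p\int_\R|R(x+\delta u)|^pe^{-3|u|}\,du.
\]
\end{lemma}

\begin{proof}
Denote the last integral by $I$. It\^o's formula gives
\[
\frac12\int_0^tR'(V_s)\,ds=\int_x^{V_t}R(z)\,dz-\int_0^tR(V_s)\,dV_s.
\]
By H\"older's inequality, $|\int_x^{x+\delta u}R(z)\,dz|^p\le\delta^p|u|^{p-1}e^{3|u|}I$. Since $|V_t-x|/\delta\le C+|W_t|/\delta$, the first term has $p$-th moment at most $C\delta^pI$. The $p$-th moment of the second term is at most $C\delta^{p-2}\int_0^{\delta^2}\EE[|R(V_s)|^p]\,ds$. This is at most $C\delta^pI$, because $\int_0^{\delta^2}\mathsf p_s(x,x+\delta u)\,ds\le C\delta e^{-3|u|}$ by \eqref{dens}, and likewise for the Brownian density.
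\end{proof}

Let $\psi$ vanish outside $[0,1]$ and take on the four quarters of $[0,1]$ the values $1,1,-1,-1$ if $r=1$, and $1,-1,-1,1$ if $r=2$. Then $\psi$ is orthogonal to the polynomials of degree less than $r$. For an interval $J=[s,s+t]$ put $\psi_J=t^{-1/2}\psi((\cdot-s)/t)$ and $\zeta_J=W(\psi_J)$. Then $\zeta_{[0,t]}$ is standard normal and independent of $N_t$. With $\Psi(s)=\int_0^s\psi$ define
\[
K=\frac1{\sqrt{r!}}\int_0^1\Psi(s)^r\gamma_s^{(r+1)}\,ds.
\]
Since $|\Psi(s)|\le s$, we have $\int(1+|x|)|K(x)|\,dx<\infty$. Since $\Psi^r\ge0$, the Fourier transform of $K$ is
\begin{equation}\label{Khat}
\widehat K(z)=(\bi z)^{r+1}\vartheta(z),\qquad \vartheta(z)=\frac1{\sqrt{r!}}\int_0^1\Psi(s)^re^{-sz^2/2}\,ds>0.
\end{equation}

\begin{lemma}\label{step}
Let $x\in\R$, $\delta\in(0,1]$, $h=\delta^2$ and $\zeta=\zeta_{[0,h]}$. Then
\begin{align}
\bigl\|X_h^x-\EE[X_h^x\,|\,N_h]\bigr\|_p&\le C\delta\,\rho_{\delta,p}(x),\label{step1}\\
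\bigl|\EE[X_h^xH_r(\zeta)]-\delta\,(K_\delta*T)(x)\bigr|&\le C\delta^2\rho_{\delta,2}(x).\label{step2}
\end{align}
\end{lemma}

\begin{proof}
Write $\rho=\rho_{\delta,p}(x)$, $\beta=\pi_x''$ and $B_t(V)=\int_0^t(\mu-\pi_x')(V_s)\,ds$. The constant $\beta$ vanishes if $r=1$, and $|\beta|\le C/\delta$. By Lemma \ref{occ} and \eqref{taylor}, $\|B_t(V)\|_p\le C\delta\rho$ for $t\le h$ and $V\in\{X^x,x+W\}$. Let $U$ solve $dU_t=\pi_x'(U_t)\,dt+dW_t$ with $U_0=x$. Then
\[
X_t^x-U_t=\beta\int_0^t(X_s^x-U_s)\,ds+B_t(X^x).
\]
Since $|\beta|h\le C\delta$, Gronwall's inequality gives
\begin{equation}\label{OU}
\|X_h^x-U_h\|_p\le C\delta\rho,\qquad \|X_h^x-U_h-B_h(X^x)\|_p\le C\delta^2\rho.
\end{equation}
Up to a deterministic constant, $U_h=\int_0^he^{\beta(h-s)}dW_s$. This differs from $W_h+\beta\int_0^hW_s\,ds$, which is a function of $N_h$, by at most $C\beta^2\delta^5\le C\delta^4|\beta|\le C\delta\rho$ in $L^p$. This proves \eqref{step1}.

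Now let $p=2$. We have $\EE[U_hH_r(\zeta)]=0$: for $r=1$ because $U_h$ is a function of $W_h$, and for $r=2$ because $U_h$ is affine in $W$. The variable $\zeta'=\int\psi_{[0,h]}\,dX^x$ satisfies $|\zeta'-\zeta|\le C\delta$. Let $\mathcal E$ be the Girsanov density of the law of $X^x$ on $[0,h]$ with respect to that of $x+W$, evaluated at $x+W$. Then $\|\mathcal E-1\|_4\le C\delta$. By \eqref{OU} and H\"older's inequality, the following holds with errors of at most $C\delta^2\rho$ at each sign $\approx$:
\[
\EE[X_h^xH_r(\zeta)]\approx\EE[B_h(X^x)H_r(\zeta')]=\EE[B_h(x+W)H_r(\zeta)\mathcal E]\approx\EE[B_h(x+W)H_r(\zeta)].
\]
The polynomial $\pi_x'$ has degree less than $r$ and does not contribute to the last expectation. Finally, $\EE[W_s\zeta]=\delta\Psi(s/h)$, so Gaussian integration by parts gives
\[
\EE[\mu(x+W_s)H_r(\zeta)]=\frac{\delta^r\Psi(s/h)^r}{\sqrt{r!}}\,(T*\gamma_s^{(r+1)})(x).
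\]
The integral of the right-hand side over $s\in[0,h]$ is $\delta\,(K_\delta*T)(x)$.
\end{proof}

\subsection{Propagation of the local errors}\label{propag}
Let $\eta\in(0,1/2]\cup\{1\}$ and $M\in\N$. Put
\[
h=\delta^2=\eta/M,\qquad t_i=1-\eta+ih,\quad i=0,\dots,M.
\]
A superscript $(i)$ indicates that a quantity is computed from $W_{t_{i-1}+\cdot}-W_{t_{i-1}}$ in place of $W$. Define $\oY_0=Y_{t_0}$ and $\oY_i=\Phi_h(\oY_{i-1},N_h^{(i)})$, and put
\[
D_i=Y_{t_i}-\oY_i,\qquad F_i=\xi_h^{(i)}(\oY_{i-1}),\qquad \varrho_i=\varrho_h^{(i)}(Y_{t_{i-1}},\oY_{i-1}).
\]
Then $D_0=0$ and $D_i=D_{i-1}+F_i+\varrho_i$.

\begin{lemma}\label{prop}
We have $\max_i\|D_i\|_p\le C\sqrt\eta\,\omega_p(\delta)$ and $\|\sum_{i=1}^M\varrho_i\|_p\le C\eta\,\omega_p(\delta)$. If $\eta\le1/2$, then also $\max_i\|F_i\|_p\le C\delta\,\omega_p(\delta)$.
\end{lemma}

\begin{proof}
By \eqref{xi} and \eqref{step1}, followed by \eqref{dens} and \eqref{rho},
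\begin{equation}\label{Fi}
\begin{aligned}
\|F_i\|_p&\le C\delta\|\rho_{\delta,p}(X_{t_{i-1}})\|_p+C\delta\|D_{i-1}\|_p\\
&\le C\delta\max(t_{i-1},h)^{-1/(2p)}\omega_p(\delta)+C\delta\|D_{i-1}\|_p.
\end{aligned}
\end{equation}
Martingale differences $V_i$ satisfy $\|\sum V_i\|_p^2\le C\sum\|V_i\|_p^2$ by the inequalities of Burkholder and Minkowski. We apply this to $F_i$ and to $\varrho_i-\EE[\varrho_i|\Fc_{t_{i-1}}]$. By \eqref{stab} and \eqref{Fi}, for every $k\le M$,
\[
\Bigl\|\sum_{i\le k}\varrho_i\Bigr\|_p^2\le Ch\sum_{i<k}\|D_i\|_p^2,\qquad
\Bigl\|\sum_{i\le k}F_i\Bigr\|_p^2\le C\eta\,\omega_p(\delta)^2+Ch\sum_{i<k}\|D_i\|_p^2.
\]
The discrete Gronwall inequality gives the first claim. Inserting it into the last display and into \eqref{Fi} gives the other two.
\end{proof}

\subsection{The nonlinear part of a local error}
Let $h=\delta^2$. Let $\mathcal A$ be the closed linear span in $L^2(\PP)$ of the variables $f(N_h)$ and, if $r=2$, of the variables $f(N_h)W(k)$. Here $f$ is bounded and measurable, and $k\in L^2([0,h])$ is orthogonal to the affine functions. Let $d(y)$ be the $L^2$-distance of $\phi_h(y)$ from $\mathcal A$. This is also the distance of $\xi_h(y)$ from $\mathcal A$, so by \eqref{xi}
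\begin{equation}\label{dLip}
|d(y)-d(y')|\le C\delta|y-y'|.
\end{equation}

\begin{lemma}\label{local}
Assume \textup{(A$_{r,2}$)}. There are $c,\delta_0>0$ such that for all $\delta\le\delta_0$ and $t\in[1/2,1-h]$,
\[
\|d(Y_t)\|_2\ge c\,\delta\,\omega_2(\delta).
\]
\end{lemma}

\begin{proof}
Put $\delta_j=2^{-j}\delta$. For $j\ge0$, partition $[0,h]$ into $4^j$ intervals of length $\delta_j^2$. The functions $\psi_J$ belonging to all these intervals $J$ are orthonormal. For $J=[s,s+\delta_j^2]$ put
\[
\mathcal H_J=\{\Theta H_r(\zeta_J)\mid\Theta\in L^2(\Fc_s)\}.
\]
Let $\mathcal S_J=\sigma(W(f)\mid f\perp\psi_J)$. This $\sigma$-field is independent of $\zeta_J$, and it contains $\Fc_s$ and $\sigma(N_h)$ up to null sets. Given $\mathcal S_J$, each generator of $\mathcal A$ is a polynomial in $\zeta_J$ of degree less than $r$. Hence $\mathcal H_J\perp\mathcal A$. If $J'$ lies to the left of $J$ or strictly contains $J$, then all elements of $\mathcal H_{J'}$ are $\mathcal S_J$-measurable. Hence the spaces $\mathcal H_J$ are mutually orthogonal. Bessel's inequality and the Markov property give
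\begin{equation}\label{bessel}
\EE[d(Y_t)^2]\ge\sum_J\EE[\chi_J(X_{t+s})^2],\qquad \chi_J(x)=\EE\bigl[u_J(X^x_{\delta_j^2})H_r(\zeta_{[0,\delta_j^2]})\bigr],
\end{equation}
where $s$ is the left endpoint of $J$ and $u_J(x)=\EE[\phi_{h-s-\delta_j^2}(G(x))]$.

Put $V=X^x_{\delta_j^2}$ and $V'=\EE[V|N_{\delta_j^2}]$. By \eqref{stab}, $u_J-G$ has Lipschitz constant at most $Ch$. Since $g$ is Lipschitz continuous,
\[
|u_J(V)-u_J(V')-g(x)(V-V')|\le C(h+|V-x|+|V'-x|)\,|V-V'|.
\]
The bracket on the right has $L^4$-norm at most $C\delta$, and $V'$ is independent of $\zeta_{[0,\delta_j^2]}$. So H\"older's inequality and Lemma \ref{step} give
\[
|\chi_J(x)-g(x)\delta_j(K_{\delta_j}*T)(x)|\le C\delta\,\delta_j\,\rho_{\delta_j,2}(x).
\]
Let $A'=A+[-4,4]$. By \eqref{dens}, the density of $X_{t+s}$ is at least $c$ on $A'$. Using \eqref{rho}, we obtain
\[
\EE[\chi_J(X_{t+s})^2]\ge\delta_j^2\bigl(c\|K_{\delta_j}*T\|_{L^2(A')}^2-C\delta^2\omega_2(\delta_j)^2\bigr).
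\]
We sum over $J$, noting that $4^j\delta_j^2=h$, and apply \eqref{logsum} and Lemma \ref{LP} from the Appendix. This gives
\[
\EE[d(Y_t)^2]\ge h\bigl(c\,\omega_r(\delta;A)^2-C\delta^8-C\delta^2\ln(2/\delta)\,\omega_2(\delta)^2\bigr).
\]
By (A$_{r,2}$) and \eqref{doub}, the first term dominates for small $\delta$.
\end{proof}

\subsection{Linear observations of a sum of independent variables}\label{secgauss}
We keep the grid of Section \ref{propag}. Let $\Kc_i\subset L^2([0,1])$ consist of the functions that vanish outside $[t_{i-1},t_i]$ and are orthogonal to the polynomials of degree less than $r$. Let $\Pi_i$ be the orthogonal projection onto $\Kc_i$ and put $\Kc=\bigoplus_i\Kc_i$. Define continuous processes
\[
Z_i(t)=W(\Pi_i1_{[0,t]}),\qquad Z=Z_1+\dots+Z_M.
\]
The process $Z_i$ vanishes outside $[t_{i-1},t_i]$. On this interval it is a Brownian bridge, conditioned to have integral zero if $r=2$. The processes $Z_1,\dots,Z_M,W-Z$ are independent, and $W-Z$ generates
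\[
\Gc=\Fc_{t_0}\vee\sigma(N_h^{(1)},\dots,N_h^{(M)})
\]
up to null sets.

\begin{prop}\label{gauss}
Let $V_i=f_i(Z_i)$ be square integrable, with Borel functions $f_i$. Put $d_i=\inf_l\|V_i-l(Z_i)\|_2$, where $l$ ranges over the constants if $r=1$ and over the continuous affine functionals if $r=2$. Fix $w\in C([0,1])$. Let $\Dc$ be generated by $n$ successive $\Lambda_r$-observations of $w+Z$, and put $v=\EE[\Var(\sum_iV_i\,|\,\Dc)]$.
\begin{itemize}
\item[(i)] If the observations are non-adaptive, then $v\ge\sum_i(1-\theta_i)d_i^2$. The numbers $\theta_i\ge0$ depend only on the functionals, and $\sum_i\theta_i\le n$.
\item[(ii)] For adaptive observations and $V_i\in L^4(\PP)$, there is an absolute constant $C$ such that
\[
v\ge\sum_id_i^2-C\sqrt n\Bigl(\sum_i\EE[V_i^4]\Bigr)^{1/2}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $r=1$. Each evaluation concerns at most one $Z_i$. By induction on $n$, the $Z_i$ are independent given $\Dc$, and those that were not evaluated keep their law. At most $n$ of them are evaluated. This gives (i), and (ii) follows by the Cauchy--Schwarz inequality.

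Let $r=2$. For every $\lambda\in\Lambda_2$ there is $k\in\Kc$ with $\lambda(Z)=W(k)$. Let $\Vc$ be the span of the elements $k$ that belong to the chosen functionals. Let $P$ be the orthogonal projection of $\Kc$ onto $\Vc$, and put $Q=\id-P$ and $\theta_i=\operatorname{tr}(\Pi_iP\Pi_i)$. Then $\|P\Pi_i\|^2\le\theta_i$ and $\sum_i\theta_i\le n$. We use the Wiener chaos expansion, see \cite{J97}.

\emph{Proof of} (i). Let $a_{i,k}\in\Kc_i^{\otimes k}$ be the chaos kernels of $V_i$. Then $d_i^2=\sum_{k\ge2}k!\|a_{i,k}\|^2$, and conditioning on $\Dc$ acts on kernels as $P^{\otimes k}$. For $k\ge2$, the tensors $(P\otimes\id)a_{i,k}$, $i=1,\dots,M$, are orthogonal because of their second factors. Hence
\[
\Bigl\|P^{\otimes k}\sum_ia_{i,k}\Bigr\|^2\le\sum_i\|(P\otimes\id)a_{i,k}\|^2\le\sum_i\theta_i\|a_{i,k}\|^2,
\]
and summation over $k\ge2$ gives (i).

\emph{Proof of} (ii). \emph{Step 1: the conditional law.} Given $\Dc$, the family $(W(k))_{k\in\Kc}$ is Gaussian with covariance operator $Q$ and a mean $m\in\Vc$, and
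\begin{equation}\label{mean}
\EE[\|m\|^2]\le n.
\end{equation}
This is the standard description of adaptive Gaussian information, cf.\ \cite[Chapter 6]{TWW88}, and it follows by induction on $n$. Indeed, given the previous data, the next functional is fixed. Either it adds nothing to $\Vc$, or it adds a unit vector $k$ orthogonal to the previous span. In the second case the new datum is equivalent to $W(k)$, which is conditionally standard normal, and $m$ changes by $W(k)k$.

\emph{Step 2: the conditional variance.} Fix the data, outside a null set. Let $\widetilde d_i$ be defined like $d_i$, but under the conditional law. Under that law, $V_i$ has chaos kernels $a_{i,k}\in\mathcal L_i^{\otimes k}$, where $\mathcal L_i$ is the closure of $Q\Kc_i$. We have $\widetilde d_i^{\,2}=\sum_{k\ge2}k!\|a_{i,k}\|^2$.

Put $J=\{i\mid\theta_i\le1/2\}$. At most $2n$ indices lie outside $J$. Let $\Pi_J=\sum_{i\in J}\Pi_i$, let $P'$ be the orthogonal projection onto $\Pi_J\Vc$, and put $B=\Pi_J-P'$. Then $B$ is an orthogonal projection with $BQ=B$, and $B$ vanishes on $\mathcal L_i$ for $i\notin J$. The numbers $\theta_i'=\|P'\Pi_i\|^2\in[0,1]$ satisfy $\sum_i\theta_i'\le n$.

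Fix $k\ge2$. For $i\in J$ and $f\in\Kc_i$ we have $\|Qf\|^2\ge\|f\|^2/2$. Hence $a_{i,k}=(Q\otimes Q\otimes\id)s_i$ for some $s_i\in\Kc_i\otimes\Kc_i\otimes\Kc^{\otimes(k-2)}$ with $\|a_{i,k}\|\le\|s_i\|\le2\|a_{i,k}\|$. Put $s=\sum_{i\in J}s_i$. Using orthogonality as in (i), we get
\begin{align*}
\Bigl\|\sum_ia_{i,k}\Bigr\|^2&\ge\|(B\otimes B\otimes\id)s\|^2
\ge\|s\|^2-\|(P'\otimes\id\otimes\id)s\|^2-\|(\id\otimes P'\otimes\id)s\|^2\\
&\ge\sum_{i\in J}(1-2\theta_i')\|s_i\|^2\ge\sum_{i\in J}(1-8\theta_i')\|a_{i,k}\|^2.
\end{align*}
Thus $\Var(\sum_iV_i|\Dc)\ge\sum_i(1-\beta_i)\widetilde d_i^{\,2}$, where $\beta_i=8\theta_i'$ for $i\in J$ and $\beta_i=1$ otherwise. Since $\sum_i\beta_i^2\le66n$ and $\widetilde d_i^{\,4}\le\EE[V_i^4|\Dc]$,
\begin{equation}\label{condvar}
\Var\Bigl(\sum_iV_i\,\Big|\,\Dc\Bigr)\ge\sum_i\widetilde d_i^{\,2}-\sqrt{66n}\Bigl(\sum_i\EE[V_i^4|\Dc]\Bigr)^{1/2}.
\end{equation}

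\emph{Step 3: comparison of $\widetilde d_i$ with $d_i$.} Keep the data fixed and put $\kappa_i=\theta_i+\|\Pi_im\|^2$. We claim that
\begin{equation}\label{dd}
\widetilde d_i^{\,2}\ge d_i^2-C\sqrt{\kappa_i}\,\|V_i\|_4^2.
\end{equation}
Since $d_i\le\|V_i\|_4$, we may assume that $\kappa_i\le1/32$. The conditional law of $Z_i$ has mean $\Pi_im$ and covariance operator $\id-\Pi_iP\Pi_i$ on $\Kc_i$. So it has a density with respect to the unconditional law. Let $L$ be this density, evaluated at $Z_i$; in the rest of this paragraph, expectations refer to the unconditional law of $Z_i$. Let $\tau_j$ be the finitely many nonzero eigenvalues of $\Pi_iP\Pi_i$. The squared Hellinger distance is bounded by the relative entropy, so
\[
\|1-\sqrt L\|_2^2\le\EE[L\ln L]=\frac12\|\Pi_im\|^2+\frac12\sum_j\bigl(-\tau_j-\ln(1-\tau_j)\bigr)\le\frac{\kappa_i}2.
\]
Hence $\|(1-L)_+\|_2\le\sqrt{2\kappa_i}$. For continuous affine $l$ write $V_i-l(Z_i)=V^\circ+\Gamma$, where $V^\circ$ is the part of $V_i$ in the chaoses of order at least two. Then $\Gamma$ is Gaussian and orthogonal to $V^\circ$. Gaussian variables satisfy $\|\Gamma\|_4\le3^{1/4}\|\Gamma\|_2$, which also gives $\|V^\circ\|_4\le3\|V_i\|_4$. Therefore
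\begin{align*}
\EE[(V^\circ+\Gamma)^2L]&\ge\|V^\circ+\Gamma\|_2^2-\|V^\circ+\Gamma\|_4^2\,\|(1-L)_+\|_2\\
&\ge d_i^2+\|\Gamma\|_2^2-\sqrt{2\kappa_i}\bigl(18\|V_i\|_4^2+4\|\Gamma\|_2^2\bigr).
\end{align*}
Since $4\sqrt{2\kappa_i}\le1$, taking the infimum over $l$ proves \eqref{dd}.

Finally, insert \eqref{dd} into \eqref{condvar} and apply the Cauchy--Schwarz inequality with $\sum_i\kappa_i\le n+\|m\|^2$. Taking expectations and using \eqref{mean} and Jensen's inequality, we obtain (ii).
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{pf12}

\begin{proof}[Proof of Theorem \ref{thm2}]
For (i) we may assume $n\ge r$. Take $\eta=1$ and $M=\lfloor n/r\rfloor$ in Section \ref{propag}. Then $G^{-1}(\oY_M)$ is a non-adaptive $\Lambda_r$-method of cost at most $n$. Lemma \ref{prop} and \eqref{doub} give the claim.

For (ii) and (iii), note that (A$_{r,4}$) implies both (A$_{r,2}$) and $\omega_4\le C\omega_2$. We first consider methods with exactly $n$ observations, and we let $\Dc$ be the $\sigma$-field generated by these. Take $M=\kappa n$ in Section \ref{propag}, where $\eta\in(0,1/2]$ and $\kappa\in\N$ will be fixed independently of $n$, with $\eta/\kappa\le\delta_0^2$. Put $\sigma=\sqrt\eta\,\omega_2(\delta)$. Until they are fixed, no constant depends on $\eta$ or $\kappa$.

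The variables $\oY_i$ and $N_h^{(i)}$ are $\Gc$-measurable. Given $W-Z=w$, the local error $F_i$ is therefore a function of $Z_i$ alone, and the method observes $w+Z$. So Proposition \ref{gauss} applies conditionally on $\Gc$, with $V_i=F_i$ and $\Gc$-measurable distances $d_i$.

The projection onto $\mathcal A$ is obtained by freezing $N_h$ and projecting onto the constant ($r=1$) or affine ($r=2$) functions of the remaining bridge. Since $\oY_{i-1}$ is independent of the $i$-th increment process, $\|d_i\|_2=\|d(\oY_{i-1})\|_2$. By \eqref{dLip} and Lemmas \ref{prop} and \ref{local},
\[
(c-C\sqrt\eta)\,\delta\,\omega_2(\delta)\le\|d_i\|_2\le\|F_i\|_2\le C\delta\,\omega_2(\delta).
\]
For small $\eta$ we thus have $\sum_i\EE[d_i^2]\ge c\sigma^2$. Put $v=\EE[\Var(\sum_iF_i\,|\,\Gc\vee\Dc)]$. For a non-adaptive method, Proposition \ref{gauss}(i) gives
\[
v\ge c\sigma^2-n\max_i\EE[d_i^2]\ge(c-C/\kappa)\sigma^2.
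\]
For an adaptive method under (A$_{r,4}$), Proposition \ref{gauss}(ii), Jensen's inequality and Lemma \ref{prop} give
\[
v\ge c\sigma^2-C\sqrt{nM}\,h\,\omega_4(\delta)^2\ge(c-C/\sqrt\kappa)\sigma^2.
\]
By Lemma \ref{prop}, $\|D_M-\sum_iF_i\|_2\le C\sqrt\eta\,\sigma$. We now fix $\eta$ small and then $\kappa$ large. In both cases we obtain $c_0>0$, independent of $n$ and of the method, such that
\begin{equation}\label{key}
\|D_M-\Xi\|_2\ge c_0\sigma\qquad\text{for all $(\Gc\vee\Dc)$-measurable }\Xi.
\end{equation}
By \eqref{doub}, $\sigma\ge c\,\omega_2(n^{-1/2})$. The choice $\Xi=G(\hX)-\oY_M$ gives $D_M-\Xi=G(X_1)-G(\hX)$ and proves (ii).

Assume (A$_{r,4}$). Then $\|D_M\|_4\le C\sigma$ by Lemma \ref{prop}. Let $[\,\cdot\,]$ denote truncation to $[-R\sigma,R\sigma]$. Since $\|D_M-[D_M]\|_2\le C\sigma/R$, we can fix $R$ such that this norm is at most $c_0\sigma/2$. Put $\Xi=[G(\hX)-\oY_M]$. By \eqref{key}, $\|[D_M]-\Xi\|_2\ge c_0\sigma/2$. On the other hand,
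\[
|[D_M]-\Xi|\le\min\bigl(2R\sigma,|G(X_1)-G(\hX)|\bigr).
\]
Hence
\[
\PP\bigl(|G(X_1)-G(\hX)|\ge c_0\sigma/4\bigr)\ge c_1,\qquad c_1=\frac{3c_0^2}{64R^2}.
\]
This proves (iii) for methods with a fixed number of observations.

Finally, take any method of cost at most $n$ and put $n'=\lceil2/c_1\rceil n$. Stop it after $n'$ observations, or pad it with unused observations if it stops earlier. By Markov's inequality, this changes the output with probability at most $c_1/2$. The bound for $n'$ observations and \eqref{doub} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $\Delta_u^{r+1}T(x)=\int_0^u\Delta_u^r\mu(x+v)\,dv$. For $\mu\in\mathcal C^\alpha$ it follows that $\omega_{2,p}(\delta)\le C\delta^{1+\alpha}$, and also $\omega_{1,p}(\delta)\le C\delta^{1+\alpha}$ if $\alpha<1$. Theorem \ref{thm2}(i) gives (ii), the case of constant $\mu$ being trivial.

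For (i), it suffices by Theorem \ref{thm2}(iii) to find $A$ with $\omega_2(\delta;A)\ge c\delta^{1+\alpha}$. Let $\mu=\mu_\alpha$ and $A=[0,2\pi]$. Choose $j\ge1$ with $\delta/2\le 2^{-j}\le\delta$ and put $u=2^{-j}$. The Fourier coefficient of $\Delta_u^3T$ at frequency $2^j$ has modulus $c\,|e^{\bi}-1|^32^{-(1+\alpha)j}$, and Bessel's inequality gives the claim.

If $\alpha=2$, choose $u\in(0,1]$ and a compact interval $A_0$ with $\|\Delta_u^3T\|_{L^2(A_0)}>0$. Put $A=A_0+[-3,3]$ and $m=\lceil1/\delta\rceil$. Then $\|\Delta_u^3T\|_{L^2(A_0)}\le m^3\|\Delta_{u/m}^3T\|_{L^2(A)}\le8\delta^{-3}\omega_2(\delta;A)$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{pf3}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(i)}]
Constants in this proof may depend on $(\eps_n)$. By \eqref{sum} and monotonicity, the sequence $a_j=4^{(1+\alpha)j}\eps_{16^j}$, $j\ge0$, is in $\ell^p$. Put $s=\min(\alpha,1-\alpha)/2$ if $\alpha>0$ and $s=1/2$ if $\alpha=0$. Define $b_j=\sum_{l\ge0}4^{-s|j-l|}a_l$. Then
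\begin{equation}\label{slow}
(b_j)\in\ell^p,\qquad b_j\ge a_j,\qquad b_l\le4^{s|j-l|}b_j.
\end{equation}
Let $A=[0,2\pi]$. We construct $\mu$ such that for all $j\ge0$,
\begin{equation}\label{two}
\sup_{|u|\le4^{-j}}\|\Delta_u^3T\|_\infty\le Cb_j4^{-(1+\alpha)j},\qquad \omega_2(4^{-j};A)\ge c\,b_j4^{-(1+\alpha)j}.
\end{equation}
By \eqref{slow} and the monotonicity of the moduli, \eqref{two} implies (A$_{2,4}$). For $16^j\le n<16^{j+1}$, Theorem \ref{thm2}(iii) then gives $\ead_{2,1}(n)\ge c\,b_j4^{-(1+\alpha)j}\ge c\,\eps_n$.

Let $\alpha>0$. In analogy with \cite{EMGY25}, put
\[
f(x)=\sum_{l\ge0}b_l4^{-\alpha l}\sin(4^lx),\qquad \mu=1_{[-2\pi,4\pi]}f.
\]
The function $f$ vanishes at $-2\pi$ and $4\pi$. So \eqref{slow} gives, for $|u|\le4^{-j}$,
\[
\|\Delta_u\mu\|_\infty\le\sum_{l\ge0}b_l4^{-\alpha l}\min(2,4^{l-j})\le Cb_j4^{-\alpha j}.
\]
This yields the first bound in \eqref{two} and $\mu\in\mathcal C^\alpha$. Since $\mu$ has compact support, its Sobolev integral with exponent $q$ is at most a constant times $1+\sum_jb_j^q$. This is finite for $q\ge p$. For $u=4^{-j}$, the function $\Delta_u^3T$ agrees on $A$ with the third difference of a primitive of $f$. Its Fourier coefficient at frequency $4^j$ gives the second bound in \eqref{two}.

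Let $\alpha=0$. We use the classical complex Riesz products, cf.\ \cite[Chapter V, \S7]{Z02},
\[
P_{-1}=1,\qquad P_l(x)=\prod_{k=0}^l\bigl(1+\bi\, b_k\cos(4^kx)\bigr).
\]
They are uniformly bounded because $(b_k)\in\ell^2$. Put
\[
f_l=\operatorname{Im}(P_l-P_{l-1})=b_l\cos(4^l\,\cdot\,)\operatorname{Re}P_{l-1}.
\]
Then $\|f_l\|_\infty\le Cb_l$, and the frequencies $k$ of $f_l$ satisfy $\frac23\,4^l\le|k|\le\frac43\,4^l$. These ranges are disjoint. So $\sum_lf_l$ converges in $L^2(A)$ to a bounded measurable periodic function $\mu$.

Since $P_{j-1}$ has mean one, $\cos(4^jx)$ has the coefficient $b_j$ in the Fourier series of $\mu$. This gives the second bound in \eqref{two}. Let $T_l$ be the primitive of $f_l$ with mean zero. The inequalities of Bohr and Bernstein for trigonometric polynomials give $\|T_l\|_\infty\le C4^{-l}b_l$ and $\|T_l''\|_\infty\le C4^lb_l$. Hence, for $|u|\le4^{-j}$,
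\[
\|\Delta_u^3T\|_\infty\le C\sum_{l\ge0}b_l\min(4^{-l},4^{l-2j})\le Cb_j4^{-j},
\]
which is the first bound in \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(ii)}]
Let $r=1$. We may assume that $\mu$ is not almost everywhere constant, since otherwise all errors vanish. The minimal errors are non-increasing in $n$, so it suffices to verify \eqref{sum} in its condensed form along a geometric sequence.

\emph{The case $\alpha=0$.} For $z\in\Z$ let $\mu^z=1_{[z-2,z+3]}\mu$. By Plancherel's theorem, for $|u|\le2^{-j}$,
\[
\|\Delta_u^2T\|_{L^2([z,z+1])}^2\le C\int_\R|\widehat{\mu^z}(y)|^2y^{-2}\min(1,2^{-j}|y|)^4\,dy.
\]
We have $\sum_{j\ge0}4^jy^{-2}\min(1,2^{-j}|y|)^4\le C$. Summing over $z$ with the weights $e^{-|z|}$, we get $\sum_j4^j\omega_{1,2}(2^{-j})^2<\infty$. Now apply Theorem \ref{thm2}(i).

\emph{The case $\alpha>0$.} Let $p\in[1,\infty)$ and put
\[
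a_j=2^{\alpha j}\sup_{|u|\le2^{-j}}\|\Delta_u\mu\|_{L^p(\R)}.
\]
The function $u\mapsto\|\Delta_u\mu\|_{L^p(\R)}$ is even and subadditive. Averaging gives
\[
a_j^p\le C2^{(1+\alpha p)j}\int_{|v|\le2^{1-j}}\|\Delta_v\mu\|_{L^p(\R)}^p\,dv,
\]
and hence $(a_j)\in\ell^p$. If $p\ge2$, the claims follow from $\omega_{1,p}(2^{-j})\le2^{-(1+\alpha)j}a_j$ and Theorem \ref{thm2}(i). For $p<2$ we construct an adaptive method.

\emph{The local error.} Put
\[
o_\delta(x)=\int_\R\int_\R|\mu(x+\delta v)-\mu(x+\delta v')|\,e^{-|v|-|v'|}\,dv\,dv',\qquad O_j=4^{-j}o_{2^{-j}}\circ G^{-1}.
\]
Let $\pi$ be affine with $\pi(x)=T(x)$ and slope $\pi'=\int_0^1\mu(x+\delta v')\,dv'$. Then
\[
|(T-\pi)(x+\delta u)|\le\delta e^{1+|u|}o_\delta(x),\qquad X_t^x-x-\pi't-W_t=\int_0^t(\mu-\pi')(X_s^x)\,ds.
\]
So Lemma \ref{occ} with exponent $2$ and \eqref{xi} give
\begin{equation}\label{O1}
\|\xi_t(y)\|_2\le C\,O_j(y)\qquad\text{for }t\le4^{-j}.
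\end{equation}
We have $o_\delta(x')\le e^{2|x-x'|/\delta}o_\delta(x)$. Together with Minkowski's inequality and subadditivity, this gives
\begin{equation}\label{O2}
O_j(y)\le C\,O_j(z)\quad\text{for }|y-z|\le2^{-j},\qquad \|O_j\|_{L^p(\R)}\le C2^{-(2+\alpha)j}a_j.
\end{equation}

\emph{The method.} Fix $J\in\N$ and put
\[
\widetilde a_J=\Bigl(\sum_{j\ge J}2^{-\alpha p(j-J)}a_j^p\Bigr)^{1/p},\qquad \theta=2^{-(2+\alpha)J}\widetilde a_J>0.
\]
Then $(\widetilde a_J)\in\ell^p$. Let $j(y)$ be the least $j\ge J$ with $O_j(y)\le\theta$. It is bounded in $y$, since $O_j\le C4^{-j}$. Starting from $\tau_0=0$ and $\oY_0=G(x_0)$, define
\[
h_k=\min(4^{-j(\oY_k)},1-\tau_k),\quad \tau_{k+1}=\tau_k+h_k,\quad \oY_{k+1}=\Phi_{h_k}(\oY_k,W_{\tau_{k+1}}-W_{\tau_k}).
\]
The $\tau_k$ are stopping times with finitely many values, and $\nu=\min\{k\mid\tau_k=1\}$ is bounded. The output is $\hX=G^{-1}(\oY_\nu)$.

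\emph{The error.} Put $D_k=Y_{\tau_k}-\oY_k$. By \eqref{stab} and \eqref{O1}, on $\{k<\nu\}$,
\[
\EE[D_{k+1}^2|\Fc_{\tau_k}]\le e^{Ch_k}D_k^2+C\theta^2.
\]
Multiply by the $\Fc_{\tau_k}$-measurable factor $e^{-C\tau_{k+1}}$, take expectations and sum over $k$. This gives
\begin{equation}\label{aderr}
\|X_1-\hX\|_2^2\le C\theta^2\,\EE[\nu].
\end{equation}

\emph{The cost.} By \eqref{euler}, $\oY_{k+1}-\oY_k$ differs from $b(\oY_k)(W_{\tau_{k+1}}-W_{\tau_k})$ by at most $Ch_k$ in conditional $L^2$-norm. In particular, $\EE[|\oY_\nu-\oY_0|]\le C$. Since $b\ge c$, we also have for every $z\in\R$, on $\{k<\nu\}$,
\[
\EE\bigl[|\oY_{k+1}-z|\,\big|\,\Fc_{\tau_k}\bigr]-|\oY_k-z|\ge c\sqrt{h_k}\,1_{\{|\oY_k-z|\le\sqrt{h_k}\}}-Ch_k.
\]
Summation over $k$ yields
\begin{equation}\label{tanaka}
\EE\Bigl[\sum_{k<\nu}\sqrt{h_k}\,1_{\{|\oY_k-z|\le\sqrt{h_k}\}}\Bigr]\le C\qquad\text{for all }z\in\R.
\end{equation}
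Let $\nu_j$ be the number of steps, other than the last one, with $j(\oY_k)=j$. Then $\nu_J\le4^J$. Let $j\ge J$. A step counted by $\nu_{j+1}$ has $\sqrt{h_k}=2^{-j-1}$ and $O_j(\oY_k)>\theta$. By \eqref{O2}, the interval of radius $\sqrt{h_k}$ around $\oY_k$ then lies in $B_j=\{O_j>c\theta\}$. Integrate \eqref{tanaka} over $z\in B_j$, and bound the Lebesgue measure of $B_j$ by Chebyshev's inequality and \eqref{O2}. This gives
\[
\EE[\nu_{j+1}]\le C4^j\theta^{-p}2^{-(2+\alpha)pj}a_j^p\le C4^J\,\widetilde a_J^{\,-p}\,2^{-\alpha p(j-J)}a_j^p,
\]
where the last step uses $p\ge1$. Hence $\EE[\nu]\le C_14^J$ for some $C_1\in\N$ independent of $J$. By \eqref{aderr},
\[
\ead_{1,2}(C_14^J)\le C2^{-(1+\alpha)J}\widetilde a_J.
\]
Since $(\widetilde a_J)\in\ell^p$, this proves \eqref{sum}.
\end{proof}

\section*{Appendix}

The following lemma is a localized form of Calder\'on's reproducing formula.

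\begin{lemma}\label{LP}
Let $A$ be a compact interval and $A'=A+[-4,4]$. There is $C>0$ such that for all $\delta\in(0,1]$, with $\delta_j=2^{-j}\delta$,
\[
\omega_r(\delta;A)^2\le C\sum_{j\ge0}\|K_{\delta_j}*T\|_{L^2(A')}^2+C\delta^8.
\]
\end{lemma}

\begin{proof}
Put $f_j=K_{\delta_j}*T$. Since $\int K=0$ and $T$ is Lipschitz continuous, $\|f_j\|_\infty\le C\delta_j$. Choose a Schwartz function $S$ such that $\widehat S=1$ on $[-1,1]$ and $\widehat S=0$ outside $[-2,2]$. Define $L$ and, for $|v|\le1$, $L^v$ by
\[
\widehat L(z)=\frac{\widehat S(z)-\widehat S(2z)}{\widehat K(z)},\qquad
\widehat{L^v}(z)=\frac{(e^{\bi vz}-1)^{r+1}\widehat S(z)}{\widehat K(z)}.
\]
By \eqref{Khat}, these functions are smooth and supported in $[-2,2]$, and each derivative is bounded uniformly in $v$. Moreover, $\widehat L$ vanishes on $[-1/2,1/2]$. We have
\[
T=S_\delta*T+\sum_{j\ge1}(S_{\delta_j}-S_{\delta_{j-1}})*T
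\]
with uniform convergence. Hence, for $|u|\le\delta$,
\[
\Delta_u^{r+1}T=(L^{u/\delta})_\delta*f_0+\Delta_u^{r+1}\sum_{j\ge1}L_{\delta_j}*f_j.
\]
The kernel multiplying $f_j$ has $L^1$-mass at most $C\delta_j^3$ outside $[-1,1]$, and $\Delta_u^{r+1}$ shifts by at most $3$. So replacing each $f_j$ by $1_{A'}f_j$ changes the right-hand side on $A$ by at most $C\sum_j\delta_j^4\le C\delta^4$. The Fourier transforms of the kernels are uniformly bounded, and at each point at most four of them are nonzero. By Plancherel's theorem, the modified right-hand side has squared $L^2(\R)$-norm at most $C\sum_j\|1_{A'}f_j\|_{L^2(\R)}^2$.
\end{proof}

\end{document}
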